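\documentclass[a4paper,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\game}{\mathcal{G}}
\newcommand{\rigged}{\mathcal{G}_{\mathrm{rig}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\drain}{\textsc{Drain}}
\newcommand{\qsim}{\mathit{sim}}
\newcommand{\qref}{\mathit{ref}}
\newcommand{\qcap}{\mathit{cap}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\twoexp}{\textsc{2ExpTime}}
\newcommand{\pspace}{\textsc{PSpace}}

\title{The Complexity of Resilience in Pushdown Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

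\begin{document}
\maketitle

\begin{abstract}
In a game with disturbances, the resilience of a vertex measures how many moves of the controller have to go wrong before she loses. Neider, Totzke, and Zimmermann computed the resilience of the initial vertex of a pushdown safety game in triply-exponential time. They left open both the gap to their \exptime{} lower bound and the case of other winning conditions.

We settle both questions. The resilience can be computed in doubly-exponential time for all pushdown parity games, and computing its last bit is \twoexp-hard already for safety games. Comparing it with a threshold given in binary is \exptime-complete. For one-counter parity games, polynomial space suffices. Our lower bound also shows that finding fastest winning strategies in pushdown reachability games is \twoexp-hard.
\end{abstract}

\section{Introduction}

Two-player games of infinite duration are the standard model for synthesizing a controller that interacts with a hostile environment. When the system to be controlled is recursive, the game takes place on the configuration graph of a pushdown system. Deciding the winner of such a game with a parity condition is \exptime-complete~\cite{Wal01}. It is \pspace-complete for one-counter systems, which have a single stack symbol~\cite{JS07,Ser06}.

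A winning strategy may become useless as soon as one of its moves is not carried out as intended. Dallal, Neider, and Tabuada~\cite{DNT16} model such failures by \emph{disturbances} and ask for strategies that survive as many of them as possible. The resulting measure is the \emph{resilience} of a vertex. It is a natural number, or $\omega$ if every finite number of disturbances can be survived, or $\omega+1$ if infinitely many can. On finite arenas, computing it is at most polynomially harder than solving the game~\cite{NWZ20}.

Neider, Totzke, and Zimmermann~\cite{NTZ20} initiated the study of resilience on pushdown arenas. For safety conditions, they determine the resilience of the initial vertex in triply-exponential time, and in polynomial space for one-counter systems. They pose three problems. The first is to close the gap between triply-exponential time and their \exptime{} lower bound. The second is the complexity of comparing the resilience with a number given in binary. The third is to handle reachability and parity conditions. There, the resilience can be $\omega$ although no single strategy survives every finite number of disturbances, and their methods cannot tell this case from a large finite value.

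\subsection*{Our Contributions}

We solve all three problems. Our main result is that \emph{computing the resilience of the initial vertex of a pushdown game is \twoexp-complete, for safety, reachability, and parity conditions alike}.

After the definitions in Section~\ref{sec:prelim}, we give two kinds of certificates in Section~\ref{sec:graphs}. One shows that the resilience is at least~$k$. The other is used to show that it is finite, and mentions no numerical bound.

In Section~\ref{sec:pushdown}, we search for these certificates with tree automata and prove a doubly-exponential bound on finite resilience values in parity games. This yields the doubly-exponential algorithm, which also computes an optimal strategy from the initial vertex whenever there is one (Theorem~\ref{thm:upper}). It also shows that the threshold problem is \exptime-complete (Theorem~\ref{thm:threshold}). For one-counter parity games, we obtain polynomial space in Section~\ref{sec:ocs} (Theorem~\ref{thm:ocs}).

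Section~\ref{sec:lower} contains the matching lower bound (Theorem~\ref{thm:lower}). A doubly-exponential number of disturbances is a string of exponentially many digits. We use this to test two configurations of an exponential-space machine for equality, although they lie on the same stack. In Section~\ref{sec:reach}, we transfer the lower bound to the number of moves needed to win a pushdown reachability game (Theorem~\ref{thm:reach}). Thus the doubly-exponential running time of the algorithm of Carayol and Hague~\cite{CH18} for that problem is unavoidable.

\subsection*{Related Work}

The closest work is~\cite{NTZ20}, from which we take rigged games and the tests for $\omega$-resilient and $(\omega+1)$-resilient strategies. Our certificates are infinite relatives of the finite strategy graphs used there for one-counter safety games. Games with doubly-exponential values appear in~\cite{CH18,NTZ20}, and we reuse their ingredients, namely counters modulo small primes (see also~\cite{FZ12}) and a countdown on the stack. Those examples alone do not exclude an exponential-time algorithm, since their values have only exponentially many digits. Letting the opponent verify a computation on the stack by means of weights is familiar from undecidability proofs for mean-payoff and energy pushdown games~\cite{AAH14,CV12}.

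Our upper bounds follow the approach to pushdown games via two-way automata due to Vardi~\cite{Var98}, Kupferman and Vardi~\cite{KV00}, and Serre~\cite{Ser06}. Whether the resilience is finite is a boundedness question. Decision procedures for such questions are known from the theory of two-way cost automata~\cite{BCCV15,BCKPV14}, and for pushdown games with counters~\cite{CF13,Lan14}. We need explicit bounds, also for one-counter systems, and give a direct proof. Detecting unboundedness in a regular structure through infinite forward and backward chains is an idea that also occurs in constraint LTL~\cite{DD07}.

\section{Preliminaries}
\label{sec:prelim}

We follow the definitions of~\cite{NTZ20}. Each occurrence of $\poly$ stands for some fixed polynomial.

\subsection{Games and Resilience}

An \emph{arena} $(V,V_0,V_1,E,D)$ is a countable graph $(V,E)$ without dead ends, with a partition of $V$ between Player~$0$ (she) and Player~$1$ (he), and with a set $D\subseteq V_0\times V$ of disturbance edges. A \emph{play} is an infinite path in which each step is marked either as a standard step along $E$ or as a \emph{disturbance} along $D$. A \emph{strategy} for Player~$i$ assigns to each finite vertex sequence ending in $V_i$ an $E$-successor of its last vertex. It is \emph{positional} if only that vertex matters. A play is \emph{consistent} with the strategy if all its standard steps from $V_i$ are the prescribed ones.

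A \emph{game} $\game$ adds a winning condition for Player~$0$. A \emph{safety} condition asks her to avoid a set $F$, and a \emph{reachability} condition asks her to visit $F$. A \emph{parity} condition colors the vertices with finitely many natural numbers and asks that the largest color seen infinitely often be even. In a parity game without disturbances, the vertices split into two winning regions, and each player has one positional strategy that wins from all of his or her region~\cite{Zie98}. Plays consistent with that strategy do not leave the region.

For $\alpha\le\omega+1$, a strategy of Player~$0$ is \emph{$\alpha$-resilient} from $v$ if she wins every consistent play from $v$ with fewer than $\alpha$ disturbances. Here infinitely many disturbances count as $\omega$. The \emph{resilience} $r_\game(v)$ is the supremum of all $\alpha$ for which such a strategy exists. It is attained unless it equals $\omega$.

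\subsection{Pushdown Games}

A \emph{pushdown game} has a finite set $Q$ of states, a stack alphabet $\Gamma$, and a bottom symbol $\bot\notin\Gamma$. Its vertices are the pairs $(q,\gamma)$ with $q\in Q$ and $\gamma\in\Gamma^*\bot$, where the top of the stack is on the left. Standard and disturbance edges are given by two finite sets of transitions. A transition reads the state and the top symbol, changes the state, and replaces that symbol by at most two symbols, leaving $\bot$ in place. Owners, colors, and membership in $F$ depend only on the state. The initial vertex is $v_I=(q_I,\bot)$, and the size is $|Q|+|\Gamma|$. We may assume that the colors are at most $|Q|$. The game is a \emph{one-counter game} if $|\Gamma|=1$.

Making the states in $F$ absorbing turns safety and reachability games into parity games with the same resilience values. So we prove upper bounds for parity games only. A positional strategy is \emph{regular} if the transition it chooses at $(q,\gamma)$ is determined by $q$ and the state that a deterministic finite automaton reaches by reading $\gamma$ from the bottom.

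\begin{proposition}[\cite{NTZ20}]
\label{prop:omega}
For $\alpha\in\{\omega,\omega+1\}$, it is decidable in exponential time whether Player~$0$ has an $\alpha$-resilient strategy from $v_I$ in a pushdown parity game, and such a strategy can be computed in exponential time if it exists. For one-counter games, the decision takes polynomial space.
\end{proposition}

\subsection{Rigged Games}

The \emph{rigged game} $\rigged$ of a pushdown parity game $\game$ has no disturbance edges. At a vertex $v$ that belonged to Player~$0$, it is now Player~$1$ who moves first. Either he moves to a copy $\overline v$, where Player~$0$ picks a standard edge of $v$, or he simulates a disturbance edge $(v,v')$ by moving to $v'$ through a fresh \emph{costly} vertex. We also subdivide transitions so that each one pushes a symbol, pops a symbol, or leaves the stack unchanged. All fresh states get color~$0$. The result is a pushdown parity game of polynomial size with the same stack alphabet, in which being costly depends only on the state.

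The \emph{cost} of a path is its number of positions at costly vertices. In particular, $\cost(v)\in\{0,1\}$ for a single vertex. A strategy of Player~$0$ in $\rigged$ \emph{secures} $k$ from $v$ if every consistent play from $v$ satisfies the parity condition or has cost at least $k$. Let $\val(v)\in\omega\cup\{\infty\}$ be the supremum of the numbers she can secure from $v$.

\begin{proposition}[\cite{NTZ20}]
\label{prop:rigged}
For $k\in\omega$, Player~$0$ has a $k$-resilient strategy from $v_I$ in $\game$ if and only if she can secure $k$ from $v_I$ in $\rigged$.
\end{proposition}

Hence $r_\game(v_I)=\val(v_I)$ if $\val(v_I)$ is finite, and $r_\game(v_I)\ge\omega$ otherwise. A positional strategy securing $k$ yields a positional $k$-resilient strategy, which plays at $v$ what the former plays at $\overline v$. This translation preserves regularity.

\section{Characterizing Resilience Values via Strategy Graphs}
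\label{sec:graphs}

Fix a rigged game with vertex set $V$. A \emph{strategy graph} for Player~$i$ is a subgraph $H$ of its arena that contains $v_I$, in which each vertex of Player~$i$ has exactly one outgoing edge and each vertex of the opponent has all its outgoing edges. It represents a positional strategy from $v_I$. We need two special kinds.

For $k\ge1$, a strategy graph $H$ for Player~$0$ is \emph{$k$-ranked} if it comes with a map $\mu$ from its vertices to $\{0,\dots,k\}$ such that
\begin{enumerate}
\item[(R1)] $\mu(v_I)=k$, and $\mu(v')\ge\mu(v)-\cost(v)$ for every edge $(v,v')$ of $H$, and
\item[(R2)] every infinite path of $H$ whose vertices are all non-costly and of positive rank satisfies the parity condition.
\end{enumerate}
A strategy graph $H$ for Player~$1$ is \emph{frugal} if
\begin{enumerate}
\item[(F1)] every infinite path of $H$ violates the parity condition,
\item[(F2)] every infinite path $v_0v_1v_2\cdots$ of $H$ has finite cost, and
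\item[(F3)] every backward infinite path $\cdots v_2v_1v_0$ of $H$ has finite cost.
\end{enumerate}
To see the purpose of (F3), suppose that Player~$0$ first pushes as many symbols as she likes, and that Player~$1$ then has to pay for popping each of them. Every play has finite cost, but there is no common bound. This shows up as a backward path of infinite cost.

Both proofs in this section use the parity game on $V\times\omega$ in which the vertices $(v,0)$ are sinks won by Player~$0$. For $j>0$, the vertex $(v,j)$ has the owner and color of $v$, and an edge to $(v',j-\cost(v))$ for each edge $(v,v')$. Player~$0$ wins from $(v,j)$ if and only if $j\le\val(v)$. Let $\sigma_0$ and $\sigma_1$ be positional strategies of the two players that win from their whole winning regions.

\begin{lemma}
\label{lem:ranked}
For $k\ge1$, we have $\val(v_I)\ge k$ if and only if there is a $k$-ranked strategy graph. The strategy represented by such a graph secures $k$.
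\end{lemma}

\begin{proof}
Consider a play from $v_I$ of cost less than $k$ in a $k$-ranked graph. By (R1), all its ranks are positive. Some suffix has no costly vertex, so the play satisfies the parity condition by (R2).

Conversely, let $\val(v_I)\ge k$. Let $H$ contain all vertices, and put $\mu(v)=\min(\val(v),k)$. At a vertex $v$ of Player~$0$, keep the edge that $\sigma_0$ chooses at $(v,\mu(v))$, or any edge if $\mu(v)=0$. Let $(v,v')$ be an edge of $H$ with $\mu(v)>0$. Player~$0$ wins from $(v,\mu(v))$, and hence from $(v',\mu(v)-\cost(v))$. This gives (R1), which is trivial for $\mu(v)=0$. Along a path as in (R2), the rank never decreases, so it is eventually a constant $j>0$. From then on, pairing the vertices with $j$ gives a play that starts in the winning region of Player~$0$ and is consistent with $\sigma_0$. So the parity condition holds.
\end{proof}

\begin{lemma}
\label{lem:frugal}
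If $\val(v_I)$ is finite, then there is a frugal strategy graph.
\end{lemma}

\begin{proof}
Let $H$ contain the vertices $v$ with $\val(v)\le\val(v_I)$. At a vertex $v$ of Player~$1$, keep the edge that $\sigma_1$ chooses at $(v,\val(v)+1)$. At vertices of Player~$0$, keep all edges. For each such edge $(v,v')$, Player~$1$ wins from $(v',\val(v)+1-\cost(v))$, that is,
\[
\val(v')\le\val(v)-\cost(v).
\]
So $H$ is a strategy graph, and all its finite paths have cost at most $\val(v_I)$. This gives (F2) and (F3). Along an infinite path, $\val$ is eventually a constant $j$, and no costly vertex occurs from then on. Pairing these vertices with $j+1$ gives a play that starts in the winning region of Player~$1$ and is consistent with $\sigma_1$. This gives (F1).
\end{proof}

The converse of Lemma~\ref{lem:frugal} relies on the pushdown structure and is proved in the next section.

\section{Resilience in Pushdown Parity Games}
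\label{sec:pushdown}

In this section, we first show how to find strategy graphs, then bound the finite resilience values, and finally present the algorithm. Fix a pushdown parity game $\game$, and let $n$ be the size of $\rigged$.

We view $T=\Gamma^*\bot$ as a tree in which the children of $\gamma$ are the words $A\gamma$ with $A\in\Gamma$. The subtree at $\gamma$ is $T_\gamma=\Gamma^*\gamma$. A strategy graph can be written as a labeling of $T$, and its ranks then enlarge only the alphabet. The gain over~\cite{NTZ20}, where the number of disturbances is stored in the state, comes from this. We therefore need a form of Vardi's emptiness test for two-way automata that makes the role of the alphabet explicit.

A \emph{scheme} consists of a finite colored set $P$, an alphabet $\Sigma$, a subset $\Sigma_\bot\subseteq\Sigma$, a relation $R\subseteq\Sigma\times\Gamma\times\Sigma$, and relations $\mathrm{Stay}_a$, $\mathrm{Push}_{a,A,b}$, $\mathrm{Pop}_{a,A,b}$ on $P$ for $a,b\in\Sigma$ and $A\in\Gamma$. It has \emph{size} $\ell$ if $|P|$, $|\Gamma|$, and the colors are at most $\ell$, letters are strings of at most $\ell$ bits, and membership in all these sets can be tested in time $\poly(\ell)$.

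A labeling $\lambda\colon T\to\Sigma$ is \emph{legal} if $\lambda(\bot)\in\Sigma_\bot$ and $(\lambda(\gamma),A,\lambda(A\gamma))\in R$ for all $\gamma$ and $A$. It induces a graph on $P\times T$. With $a=\lambda(\gamma)$ and $b=\lambda(A\gamma)$, the edges are
\begin{itemize}
\item $(p,\gamma)\to(p',\gamma)$ for $(p,p')\in\mathrm{Stay}_a$,
\item $(p,\gamma)\to(p',A\gamma)$ for $(p,p')\in\mathrm{Push}_{a,A,b}$, and
\item $(p,A\gamma)\to(p',\gamma)$ for $(p,p')\in\mathrm{Pop}_{a,A,b}$.
\end{itemize}
A \emph{solution} is a legal labeling such that all infinite paths of this graph satisfy the parity condition. It is \emph{regular with $m$ states} if $\lambda(\gamma)$ is determined by the state $\kappa(\gamma)$ that some deterministic automaton with $m$ states reaches by reading $\gamma$ from the bottom.

\begin{proposition}[after \cite{Var98,Ser06}]
\label{prop:vardi}
Given a scheme of size $\ell$, one can decide in time $2^{\poly(\ell)}$ whether it has a solution, and if so compute a regular one in that time. If $|\Gamma|=1$, the decision takes space $\poly(\ell)$.
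\end{proposition}

\begin{proof}
We recall the construction. Fix a legal labeling. A \emph{loop} at $\gamma$ is a path with at least one edge that leads from some $(p,\gamma)$ to some $(p',\gamma)$ and stays in $T_\gamma$. Its \emph{profile} is $(p,e,p')$, where $e$ is its largest color.

An \emph{annotation} $\eta$ assigns a set of such triples to each node. We regard $(p,e,p')\in\eta(\gamma)$ as a \emph{shortcut} of color $e$ from $(p,\gamma)$ to $(p',\gamma)$. Call $\eta$ \emph{closed} if each $\eta(\gamma)$ contains the profiles of the following paths: single edges within $\gamma$, two consecutive shortcuts at $\gamma$, and paths that move to a child of $\gamma$, take at most one shortcut there, and move back. These conditions involve only a node and one of its children. By induction on the length of loops, the least closed annotation $\eta_0$ consists exactly of the profiles of loops.

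Call $\eta$ \emph{good} if (i) it contains no triple $(p,e,p)$ with odd $e$, and (ii) the parity condition holds on every infinite path that alternates between at most one shortcut and an edge to a child. If $\eta_0$ is not good, then expanding shortcuts gives a path violating the parity condition. Conversely, consider a violating path. If it visits some node infinitely often, let $\gamma$ be such a node closest to the root. A suffix of the path stays in $T_\gamma$ and visits some $(p,\gamma)$ infinitely often, so $\eta_0$ fails (i). Otherwise, the path converges to a branch. Cutting it at its last visits to the nodes of that branch shows that $\eta_0$ fails (ii). Subsets of good annotations are good. So the labeling is a solution if and only if it has a good closed annotation.

A nondeterministic B\"uchi automaton with $\poly(\ell)$ states recognizes the labeled and annotated branches on which (ii) fails, by guessing the path and its dominant odd color. By~\cite{Pit07}, the complement is recognized by a deterministic parity automaton with $\poly(\ell)$ colors, whose states have $\poly(\ell)$ bits and whose transitions are computable in polynomial time.

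Now consider a finite game in which one player chooses the label and annotation of the root. Then, repeatedly, the opponent chooses a child, and the first player chooses its label and annotation. She has to respect legality, closure, and (i), and she wins if the parity automaton accepts the branch. She has a winning strategy if and only if a solution exists. This is a parity game with $2^{\poly(\ell)}$ positions and $\poly(\ell)$ colors, so it can be solved in time $2^{\poly(\ell)}$. A positional winning strategy is an automaton for a regular solution. If $|\Gamma|=1$, the opponent has no choices. Then it suffices to guess a winning lasso position by position, which takes polynomial space by Savitch's theorem.
\end{proof}

We encode a strategy graph $H$ by the labeling that records at $\gamma$ the top symbol of $\gamma$, the states $q$ with $(q,\gamma)$ in $H$, the transitions that $H$ uses at these vertices, and their ranks if there are any. We call $H$ \emph{regular with $m$ states} if this labeling is.

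\begin{lemma}
\label{lem:search}
The existence of a $k$-ranked strategy graph can be decided in time $2^{\poly(n+\log k)}$, and that of a frugal one in time $2^{\poly(n)}$. In both cases, a regular graph can be computed within the same time if there is any. For one-counter games, the decisions take space $\poly(n+\log k)$ and $\poly(n)$, respectively.
\end{lemma}

\begin{proof}
Labels have $\poly(n+\log k)$ bits with ranks, and $\poly(n)$ bits without. Every edge stays at a node or joins a node and its child. So being a strategy graph, as well as (R1), can be expressed by $\Sigma$, $\Sigma_\bot$, and $R$.

For (R2), let the graph of the scheme be the subgraph of $H$ induced by the non-costly vertices of positive rank. For frugality, let it be the disjoint union of three copies of $H$. In the first copy, all colors are increased by one, which expresses (F1). In the other two, costly vertices have color~$1$ and all others have color~$0$, and in the third the edges are reversed. These express (F2) and (F3). Now apply Proposition~\ref{prop:vardi}.
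\end{proof}

The next step turns the qualitative conditions (F2) and (F3) into a numerical bound.

\begin{lemma}
\label{lem:pump}
Let $H$ be a frugal strategy graph that is regular with $m$ states, and let $t=mn(n+1)$. Then every finite path of $H$ from $v_I$ has cost at most $(2n)^t$.
\end{lemma}

\begin{proof}
Let $\pi$ be such a path. By (F2), no cycle of $H$ contains a costly vertex. So we may remove cycles and assume that $\pi$ repeats no vertex.

A \emph{$\gamma$-segment} is a maximal nonempty infix of $\pi$ whose stack contents lie in $T_\gamma$. It is \emph{open} if it contains the last vertex of $\pi$. It begins with stack content $\gamma$, and it ends with stack content $\gamma$ unless it is open. The segments form a tree with root $\pi$, in which the children of a $\gamma$-segment are the $A\gamma$-segments it contains. A $\gamma$-segment consists of at most $n$ vertices with stack content $\gamma$ and at most $n$ children, since each child is directly preceded by one of these vertices.

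The \emph{type} of a $\gamma$-segment consists of $\kappa(\gamma)$, its first state, and either its last state or, if it is open, the symbol ``open''. There are at most $t$ types. We claim that a segment $s$ and a proper descendant $s'$ of the same type have the same cost.

Let $s$ be a $\gamma$-segment, let $s'$ be a $\gamma'$-segment, and write $s=xs'y$. Define $\theta(q,\beta\gamma)=(q,\beta\gamma')$ for $\beta\in\Gamma^*$. As $\kappa(\gamma)=\kappa(\gamma')$, the map $\theta$ sends paths of $H$ inside $T_\gamma$ to paths of $H$ of the same cost inside $T_{\gamma'}\subseteq T_\gamma$. It also sends the first vertex of $x$ to the first vertex of $s'$. Therefore
\[
x\,\theta(x)\,\theta^2(x)\cdots
\]
is an infinite path of $H$, and $\cost(x)=0$ by (F2). If the segments are open, then $y$ is empty. Otherwise, $\theta$ sends the last vertex of $y$ to the last vertex of $s'$. Then
\[
\cdots\theta^2(y)\,\theta(y)\,y
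\]
is a backward infinite path of $H$, and $\cost(y)=0$ by (F3). This proves the claim. Consequently,
\begin{equation}
\label{eq:few}
\text{at most $t$ different costs occur along any branch of the tree of segments.}
\end{equation}

We show by induction on $j$ that $\cost(s)\le(2n)^j$ if at most $j$ different positive costs occur along every branch starting in $s$. This is clear if $\cost(s)=0$, which covers $j=0$. Otherwise, descend from $s$ to a segment of the same cost whose children are all cheaper. The induction hypothesis applies to these children with $j-1$. Hence $\cost(s)\le n+n(2n)^{j-1}\le(2n)^j$. Taking $s=\pi$ and $j=t$ completes the proof.
\end{proof}

\begin{lemma}
\label{lem:bound}
The resilience $r_\game(v_I)$ is finite if and only if there is a frugal strategy graph. In that case, $r_\game(v_I)\le2^{2^{\poly(n)}}$.
\end{lemma}

\begin{proof}
One direction is Lemma~\ref{lem:frugal}. If there is a frugal graph, then Lemma~\ref{lem:search} provides a regular one with $m\le2^{\poly(n)}$ states. By (F1) and Lemma~\ref{lem:pump}, its strategy lets Player~$1$ violate the parity condition at cost at most $(2n)^t$. So $\val(v_I)\le(2n)^t$.
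\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\IF{Player~$0$ has an $(\omega+1)$-resilient strategy from $v_I$}
\RETURN $\omega+1$
\ENDIF
\IF{there is no frugal strategy graph}
\RETURN $\omega$
\ENDIF
\FOR{$k=1,2,3,\dots$}
\IF{there is no $k$-ranked strategy graph}
\RETURN $k-1$
\ENDIF
\ENDFOR
\end{algorithmic}
\caption{The resilience of the initial vertex of a pushdown parity game.}
\label{alg:main}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
For pushdown parity games $\game$, the value $r_\game(v_I)$ is computable in doubly-exponential time. Within the same time, one can decide whether an $r_\game(v_I)$-resilient strategy from $v_I$ exists, and construct one if it does. If $r_\game(v_I)$ is finite, the strategy is positional and regular.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:main} is correct by Proposition~\ref{prop:rigged} and Lemmas~\ref{lem:ranked} and~\ref{lem:bound}. Its first two tests take exponential time by Proposition~\ref{prop:omega} and Lemma~\ref{lem:search}. By Lemma~\ref{lem:bound}, the loop stops at some $k$ with $\log k\le2^{\poly(n)}$. So there are doubly-exponentially many iterations, and each takes doubly-exponential time by Lemma~\ref{lem:search}.

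If the result is a positive number $k$, a regular $k$-ranked graph provides the strategy. If it is $0$, any strategy will do. The values $\omega$ and $\omega+1$ are covered by Proposition~\ref{prop:omega}.
\end{proof}

Comparing the resilience with a given threshold is cheaper than computing it.

\begin{theorem}
\label{thm:threshold}
Deciding whether $r_\game(v_I)\ge\alpha$, for a pushdown parity game $\game$ and $\alpha\le\omega+1$ (in binary if finite), is \exptime-complete. For one-counter games, it is \pspace-complete.
\end{theorem}

\begin{proof}
For finite $\alpha>0$, use Lemmas~\ref{lem:ranked} and~\ref{lem:search}. For $\alpha=\omega$, use Lemmas~\ref{lem:bound} and~\ref{lem:search}. For $\alpha=\omega+1$, use Proposition~\ref{prop:omega}. Without disturbance edges, the resilience is $\omega+1$ if Player~$0$ wins and $0$ otherwise. So hardness for each fixed $\alpha>0$ is inherited from solving games~\cite{Wal01,JS07,Ser06}.
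\end{proof}

\section{Resilience in One-counter Parity Games}
\label{sec:ocs}

We now extend the polynomial space bound of~\cite{NTZ20} from safety to parity conditions, and lower the time for computing strategies by one exponential.

\begin{theorem}
\label{thm:ocs}
For one-counter parity games $\game$, the value $r_\game(v_I)$ is computable in polynomial space. An $r_\game(v_I)$-resilient strategy from $v_I$ is computable in exponential time if it exists.
\end{theorem}

The only missing ingredient is a better bound on finite values.

\begin{lemma}
\label{lem:pumpocs}
If $|\Gamma|=1$, the bound in Lemma~\ref{lem:pump} can be replaced by $(2nt)^n$.
\end{lemma}

\begin{proof}
We continue the proof of Lemma~\ref{lem:pump}. The \emph{width} of a segment $s$ is the maximum, over all $\gamma$, of the number of $\gamma$-segments contained in $s$. Different $\gamma$-segments begin with different vertices in $Q\times\{\gamma\}$, so $\pi$ has width at most $n$. We show by induction on $w$ that segments of width at most $w$ have cost at most $(2nt)^w$. There are no segments of width~$0$.

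Let $s$ have width at most $w$, and let $s=s_0,s_1,\dots,s_h$ be a longest branch starting in $s$. As there is only one stack symbol, this branch contains a $\gamma$-segment for every $\gamma$ occurring in $s$. So every child of an $s_j$ that is not on the branch has width at most $w-1$. With the convention $\cost(s_{h+1})=0$, we have
\[
\cost(s)=\sum\nolimits_{j=0}^{h}\bigl(\cost(s_j)-\cost(s_{j+1})\bigr).
\]
By~\eqref{eq:few}, at most $t$ summands are nonzero. Each accounts for at most $n$ single vertices and at most $n$ children off the branch. Hence $\cost(s)\le t\,(n+n(2nt)^{w-1})\le(2nt)^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocs}]
Using Lemma~\ref{lem:pumpocs} in the proof of Lemma~\ref{lem:bound} bounds finite values of $r_\game(v_I)$ by $2^{\poly(n)}$. So the counter in Algorithm~\ref{alg:main} has polynomially many bits. By Proposition~\ref{prop:omega} and Lemma~\ref{lem:search}, all tests run in polynomial space and the strategy can be computed in exponential time.
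\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

The goal of this section is to show that Theorem~\ref{thm:upper} is optimal, even for the simplest winning conditions.

\begin{theorem}
\label{thm:lower}
Deciding whether $r_\game(v_I)$ is an odd natural number is \twoexp-complete for pushdown safety games, for pushdown reachability games, and for pushdown parity games. Hardness holds for games with finite $r_\game(v_I)$. It also holds for determining the first move of an $r_\game(v_I)$-resilient strategy.
\end{theorem}

By the time hierarchy theorem, it follows that for some $\varepsilon>0$, no algorithm computes the resilience of all pushdown safety games of size $n$ in time $2^{2^{n^\varepsilon}}$.

We describe the reduction in a more convenient model. Let $p_1,\dots,p_m$ be the first $m$ primes, and let $N=p_1\cdots p_m\ge2^m$. A \emph{program} is a pushdown arena without disturbance edges that has two absorbing states $w_0$ and $w_1$ and two special kinds of states, which leave the stack unchanged. A \emph{payment} state has a single successor. A \emph{test} state has two successors, and which one is taken depends on whether the stack height (not counting $\bot$) is divisible by $N$.

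A state $q$ has \emph{price at most $j$} if Player~$1$ has a strategy from $(q,\bot)$ under which every play reaches $w_1$ with at most $j$ payments. It has \emph{price at least $j$} if Player~$0$ has a strategy from $(q,\bot)$ under which every play reaches $w_0$ or contains at least $j$ payments. It has \emph{price $j$} if both hold.

\begin{lemma}
\label{lem:compile}
A program can be turned, in time polynomial in its size and $m$, into a pushdown arena with the following property. Let $\game$ be the game on this arena in which Player~$0$ has to avoid $w_1$, or the one in which she has to reach $w_0$. If a state $q$ has price at most (at least) $j$, then $r_\game(q,\bot)$ is at most (at least) $j$.
\end{lemma}

\begin{proof}
A payment state becomes a state of Player~$0$. Its only standard transition leads to $w_0$, and a disturbance transition leads to its successor in the program.

At a test state, Player~$1$ claims an outcome. Player~$0$ either accepts the claim, and the play continues accordingly, or she contests it. In a contest, the player who asserts that $N$ does not divide the height picks a prime $p_i$. The stack is then emptied while its height is counted modulo $p_i$. That player wins the contest if and only if the remainder is nonzero, and the play ends in $w_0$ or $w_1$ according to the winner. The player who is right can always win the contest. Contests need $O(p_1+\dots+p_m)$ states, which is polynomial in $m$.

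Let $q$ have price at most $j$, and fix any strategy of Player~$0$. Let Player~$1$ follow his strategy for the program, make true claims, and win a contest if there is one. Let a disturbance occur at every payment state. The resulting play ends in $w_1$ with at most $j$ disturbances. So no strategy is $(j+1)$-resilient.

Let $q$ have price at least $j$. Player~$0$ follows her strategy for the program, contests exactly the false claims, and wins these contests. Consider a consistent play with fewer than $j$ disturbances. If it contains a false claim or leaves a payment state by the standard transition, then it ends in $w_0$. Otherwise, it follows a play of the program with fewer than $j$ payments, and again ends in $w_0$. So her strategy is $j$-resilient.
\end{proof}

Let $L\in\twoexp$. By~\cite{CKS81}, $L$ is decided by an alternating one-tape Turing machine $M$ that uses at most $2^m$ cells on an input $x$, where $m>|x|$ is polynomial in $|x|$. We may assume that all computation paths halt and that every non-halting configuration has a first and a second successor.

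We write configurations as words of length $N$ over an alphabet $\Lambda=\{0,\dots,b-1\}$ that depends only on $M$, with one letter carrying the head and the machine state. A finite automaton that depends only on $M$ can read two words $y,y'$ in parallel, check that $y$ is a configuration whose $i$-th successor is $y'$, and find the machine state of $y'$. For $u\in\Lambda^N$, put
\[
[u]=\sum\nolimits_{j=1}^N u_j\,b^{N-j},\qquad\text{and let}\qquad K=b^N-1.
\]
The map $u\mapsto[u]$ is injective, and replacing each digit $d$ by $b-1-d$ turns $[u]$ into $K-[u]$.

The stack alphabet of our program is $\Lambda\cup(\Lambda\times\Lambda)$. We divide the stack into \emph{blocks} of $N$ symbols, starting at the bottom, and we read blocks from bottom to top. Tests tell the program when a block is complete. A block of pairs spells two words $(u,u')$.

Let $h$ map stack symbols to $\Lambda$, and let it be the identity on $\Lambda$. The routine $\drain(h)$ is called when the top block is complete. It repeats the following step.
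\begin{quote}
Pop the top symbol $X$. If $h(X)>0$, make two payments, push $h(X)-1$, and then push $b-1$ as long as the height is not divisible by $N$. If $h(X)=0$ and the height is now divisible by $N$, return.
\end{quote}

\begin{lemma}
\label{lem:drain}
If the top block is $X_1\cdots X_N$, then $\drain(h)$ removes it, leaves the rest of the stack unchanged, and makes exactly $2\,[h(X_1)\cdots h(X_N)]$ payments.
\end{lemma}

\begin{proof}
Between two steps, let $Y_1\cdots Y_i$ be what is left of the block, and consider $\sum_{j\le i}h(Y_j)b^{N-j}$. A step with $h(Y_i)=0$ shortens the block and leaves this sum unchanged. A step with $h(Y_i)>0$ makes two payments and decreases the sum by $b^{N-i}-(b-1)\sum_{j=i+1}^Nb^{N-j}=1$. So the routine terminates. It returns exactly when the block is gone, and then the sum is zero.
\end{proof}

The program has three entry states. From $\qref$, it pushes a block of digits $b-1$, drains it, makes one more payment, and moves to $w_1$. From $\qcap$, it does the same with two extra payments. So $\qref$ has price $2K+1$ and $\qcap$ has price $2K+2$. From $\qsim$, Player~$1$ either moves to $\qcap$ or starts the following simulation.
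\begin{enumerate}
\item The program pushes the block $(u_0,u_0)$, where $u_0$ is the initial configuration of $M$ on $x$.
\item\label{step:choose} Let $(u,u')$ be the top block. The machine state of $u'$ is kept in the finite control. If it is accepting, the play moves to $w_1$, and if it is rejecting, to $w_0$. Otherwise, $i\in\{1,2\}$ is chosen by Player~$1$ if the state is existential, and by Player~$0$ if it is universal.
\item Player~$1$ pushes a block $(y,y')$ of his choice, symbol by symbol. The finite control checks that $y'$ is the $i$-th successor of $y$, and moves to $w_0$ if it is not.
\item Player~$0$ either returns to Step~\ref{step:choose} or chooses one of two \emph{audits}. The first audit drains the top block with $h(d,d')=d$ and the block below it with $h(d,d')=b-1-d'$. The second uses $h(d,d')=b-1-d$ and $h(d,d')=d'$ instead. After an audit, the play moves to $w_1$.
\end{enumerate}
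The program can be built in time polynomial in $|x|$. Its finite control does not check that $y=u'$. This is the job of the audits. By Lemma~\ref{lem:drain}, they make
\begin{equation}
\label{eq:audit}
2K+2([y]-[u'])\qquad\text{and}\qquad 2K-2([y]-[u'])
\end{equation}
payments, respectively. No other part of the simulation makes a payment.

\begin{lemma}
\label{lem:sim}
If $x\in L$, then $\qsim$ has price at most $2K$. If $x\notin L$, then $\qsim$ has price $2K+2$.
\end{lemma}

\begin{proof}
Let $x\in L$. Player~$1$ starts the simulation, always writes $y=u'$ together with the correct successor $y'$, and resolves existential choices so that the configuration remains one from which $M$ accepts. If there is no audit, the play reaches $w_1$ without payments, since $M$ halts. If there is one, the play reaches $w_1$ with $2K$ payments by~\eqref{eq:audit}.

Let $x\notin L$. Moving to $\qcap$ shows that the price is at most $2K+2$, and this move does entail $2K+2$ payments. In the simulation, Player~$0$ resolves universal choices so that the configuration remains one from which $M$ rejects, as long as Player~$1$ writes $y=u'$. The first time he writes $y\ne u'$, she chooses the more expensive audit. By~\eqref{eq:audit}, it makes $2K+2\,|[y]-[u']|\ge2K+2$ payments. If no audit takes place, then he fails the check in Step~3 or the simulation reaches a rejecting configuration. In both cases the play ends in $w_0$.
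\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Membership follows from Theorem~\ref{thm:upper}. For hardness, add an initial state in which Player~$0$ chooses between $\qref$ and $\qsim$, and apply Lemma~\ref{lem:compile}. By Lemma~\ref{lem:sim}, we get
\[
r_\game(v_I)=2K+1\ \text{ if } x\in L,\qquad\text{and}\qquad r_\game(v_I)=2K+2\ \text{ if } x\notin L.
\]
In the first case $r_\game(\qsim,\bot)\le2K$, so every $r_\game(v_I)$-resilient strategy moves to $\qref$. In the second case, every such strategy moves to $\qsim$, because $r_\game(\qref,\bot)=2K+1$.
\end{proof}

This is consistent with Theorem~\ref{thm:threshold}, because $K$ has exponentially many digits.

\section{Beyond Resilience: Optimal Strategies in Pushdown Reachability Games}
\label{sec:reach}

Consider a pushdown game without disturbances in which one player wants to reach a set of target states. Let $\dist(v)$ be the least number of moves within which this player can force a visit to the target from $v$, or $\infty$ if there is none. Carayol and Hague~\cite{CH18} compute these numbers, and strategies achieving them, in doubly-exponential time. The problem reduces to computing resilience~\cite{NTZ20}, but hardness does not transfer along that reduction, since now every move is counted.

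\begin{theorem}
\label{thm:reach}
Deciding whether $\dist(q,\bot)<\dist(q',\bot)$, for a pushdown reachability game and two of its states $q,q'$, is \twoexp-complete. Determining the first move of a fastest winning strategy is \twoexp-hard.
\end{theorem}

\begin{proof}
Membership is due to~\cite{CH18}. For hardness, take the program of Section~\ref{sec:lower}, with Player~$1$ trying to reach $w_1$. Implement tests by claims and contests as in Lemma~\ref{lem:compile}. We replace each payment by a delay that is longer than all other parts of a play together.

Let $N'$ be the product of the first $m+c$ primes, for a constant $c$ fixed below. The delay pushes a marker and then $N'$ ones. It drains these in base~$2$, with idle moves in place of payments, and pops the marker. Its tests ask whether $N'$ divides the number of symbols above the marker, and its contests pop only down to the marker. If all claims are true and uncontested, the delay restores the stack after a number $W\ge2^{N'}-1$ of moves that is the same for every call.

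Let Player~$1$ make true claims, win contests, and follow one of the strategies from Section~\ref{sec:lower} that witness an upper bound on a price. We count the moves up to $w_1$ that are not part of a delay, including those of any contest. The simulation has at most $b^N$ rounds, since no configuration of $M$ repeats, and each takes $O(N)$ moves. Draining takes $O(Nb^N)$ moves. There is at most one contest, which takes $O(Nb^N+N')$ moves. The hidden constants depend only on $M$. As $N'\ge2^cN$, we can fix $c$, depending only on $M$, so that the total is less than $W$. Thus, whenever we have shown that $q$ has price at most $j$, we get $\dist(q,\bot)<(j+1)W$.

If $q$ has price at least $j$, let Player~$0$ follow her strategy for the program, and contest and refute exactly the false claims. A play that reaches $w_1$ then has no contest and contains at least $j$ complete delays. So $\dist(q,\bot)\ge jW$. Lemma~\ref{lem:sim} now yields
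\begin{align*}
&\dist(\qsim,\bot)<(2K+1)W\le\dist(\qref,\bot)&&\text{if }x\in L,\\
&\dist(\qref,\bot)<(2K+2)W\le\dist(\qsim,\bot)&&\text{if }x\notin L.
\end{align*}
For the last claim, add an initial state in which Player~$1$ chooses between $\qsim$ and $\qref$.
\end{proof}

\section{Conclusion}

We have shown that computing the resilience of the initial vertex of a pushdown game is \twoexp-complete for safety, reachability, and parity conditions. The threshold problem, which includes deciding finiteness, is \exptime-complete, and polynomial space suffices for one-counter games. The lower bound also settles the complexity of fastest strategies in pushdown reachability games.

Our bounds match as complexity classes, but we have not tried to match the polynomials in the exponents. Also, the lower bound rests on telling apart two consecutive doubly-exponential numbers. It therefore says nothing about approximation, and we do not know whether the resilience can be approximated within a constant factor in exponential time.

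\end{document}
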